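\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{{\bf B}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Burau representation in affine type]{Unfaithfulness of the Burau representation of affine Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Burau representation is unfaithful in every irreducible affine type other than $\tilde A_1$, where it is faithful, and $\tilde A_2$, which we leave open. This extends the theorem of Bapat and Queffelec in type $\tilde A_3$, answers their question for $\tilde D_4$ and all larger stars, and gives unfaithful examples in rank three, the smallest possible rank. The proof exhibits free subgroups with solvable image. We also determine all simply-laced types in which the representation is faithful over $\Z/2^k\Z$, and obtain unfaithfulness in type $D_4$ over $\Z/n\Z$ whenever the prime factors of $n$ are at most $13$.
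\end{abstract}

\maketitle

\section{Introduction}

Every Artin--Tits group has a Burau representation, which deforms the geometric representation of its Coxeter group. It is faithful in rank two~\cite{MagnusPeluso,Squier,LehrerXi}. For braid groups, the work of Moody, Long--Paton and Bigelow~\cite{Moody,LongPaton,Bigelow} shows that it has a kernel in type $A_n$ for $n\geq 4$. Faithfulness in type $A_3$ is announced in a recent preprint of Bharathram, Birman and Brendle~\cite{BBB}, which we do not use.

Bapat and Queffelec~\cite{BQ} raised the question for general Coxeter graphs. By computer search, they found a kernel element in affine type $\tilde A_3$, as well as kernel elements in type $D_4$ over $\Z/n\Z$ for $n\leq 16$. They left open the graphs that have neither $A_4$ nor $\tilde A_3$ as a full subgraph, and mentioned in particular $\tilde D_4$, the larger stars, and the non-simply-laced graphs. We know of no later unfaithfulness result for any of these in characteristic zero.

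In Theorem~\ref{thm:affine}, we show that the representation is unfaithful in all irreducible affine types other than $\tilde A_1$ and $\tilde A_2$. The types that are not covered by~\cite{Bigelow,BQ} are
\[
\tilde B_3,\quad \tilde B_4,\quad \tilde C_2,\quad \tilde C_3,\quad \tilde C_4,\quad \tilde D_4,\quad \tilde F_4,\quad \tilde G_2 .
\]
In each of them we give an explicit kernel element that can be checked by hand. The same argument applies in type $\tilde A_3$. Theorems~\ref{thm:two} and~\ref{thm:d4} concern finite rings. The first one is a complete classification of the faithful simply-laced types over $\Z/2^k\Z$.

Our classification in affine type is one case short: we do not decide $\tilde A_2$. Type $D_4$ over $\Z$ also remains open. Remark~\ref{rem:limits} explains why our criterion cannot apply to them.

\section{The Burau representation}

Let $\Gamma$ be a Coxeter graph with finite vertex set $I$ and labels $m_{ij}\in\{2,3,\dots,\infty\}$, where $m_{ij}=2$ means that there is no edge. We write $\B(\Gamma)$ for its Artin--Tits group, with generators $\sigma_i$, and $W$ for its Coxeter group, with generators $s_i$. Let $\pi\colon\B(\Gamma)\to W$ be the projection. For $i\neq j$, put $c_{ij}=2\cos(\pi/m_{ij})$, with $c_{ij}=2$ if $m_{ij}=\infty$.

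Let $\Lambda=R[u,u^{-1}]$, with the $R$-linear involution $\overline u=u^{-1}$. The coefficient ring $R$ is $\R$ unless stated otherwise. If $\Gamma$ is simply-laced, then $R$ may be any non-zero commutative ring, and we speak of the representation \emph{over $R$}. Let $V_\Gamma$ be the free $\Lambda$-module with basis $(\alpha_i)_{i\in I}$. For $v=\sum v_i\alpha_i$ and $w=\sum w_i\alpha_i$, set
\begin{equation}\label{eq:pairing}
\langle v,w\rangle=(1+u^2)\sum_i \overline{v_i}\,w_i-u\sum_{i\neq j}c_{ij}\,\overline{v_i}\,w_j .
\end{equation}
This pairing is sesquilinear and satisfies $\langle w,v\rangle=u^2\,\overline{\langle v,w\rangle}$.

\begin{definition}
The \emph{Burau representation} of $\B(\Gamma)$ on $V_\Gamma$ is given by
\[
\sigma_i(v)=v-\langle\alpha_i,v\rangle\alpha_i,\qquad \sigma_i^{-1}(v)=v-u^{-2}\langle\alpha_i,v\rangle\alpha_i .
\]
\end{definition}

This is the representation of~\cite{BQ}, whose parameter is $q=-u$. Extending scalars to $\C(q)$, as is done there, does not change the kernel. At $u=1$ we recover the geometric representation of $W$. In type $A$, rescaling the basis gives the reduced Burau representation with $t=u^2$.

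The element $\sigma_i^{\pm1}$ only changes the $i$-th coordinate of a vector, by the rule
\begin{equation}\label{eq:coordinates}
v_i\longmapsto -u^{\pm2}v_i+u^{\pm1}\sum_{j\neq i}c_{ij}v_j .
\end{equation}
The action preserves the pairing, since $\langle v,\alpha_i\rangle=u^2\overline{\langle\alpha_i,v\rangle}$ gives
\[
\langle\sigma_iv,\sigma_iw\rangle-\langle v,w\rangle=\bigl(-1-u^2+\langle\alpha_i,\alpha_i\rangle\bigr)\overline{\langle\alpha_i,v\rangle}\langle\alpha_i,w\rangle=0 .
\]

\begin{definition}
A \emph{twist} is an element $a=g\sigma_ig^{-1}$, with $g\in\B(\Gamma)$. Each of the vectors $\pm u^kg\alpha_i$, for $k\in\Z$, is called a \emph{root} of $a$.
\end{definition}

If $x$ is a root of $a$, the invariance of the pairing shows that
\begin{equation}\label{eq:twist}
\langle x,x\rangle=1+u^2,\qquad a(v)=v-\langle x,v\rangle x\quad\text{for all } v\in V_\Gamma .
\end{equation}
In particular, two twists with a common root act in the same way.

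\section{Summary of results and approach}

\subsection{Consequences for general Coxeter graphs}

Unfaithfulness passes from a full subgraph to the whole graph, as observed in~\cite{BQ}. We include a proof that works over any coefficient ring.

\begin{lemma}\label{lem:subgraph}
Let $\Gamma'$ be a full subgraph of $\Gamma$. If the Burau representation of $\B(\Gamma')$ is unfaithful over $R$, then so is that of $\B(\Gamma)$.
\end{lemma}

\begin{proof}
The natural map $\B(\Gamma')\to\B(\Gamma)$ is injective~\cite{vdL}. Suppose that $\beta\in\B(\Gamma')$ acts trivially on $V_{\Gamma'}$, and let $v\in V_\Gamma$. Then $\beta v-v$ lies in $V_{\Gamma'}$, and for each vertex $i$ of $\Gamma'$ we have
\[
\langle\alpha_i,\beta v-v\rangle=\langle\beta^{-1}\alpha_i-\alpha_i,v\rangle=0 .
\]
The Gram determinant of $V_{\Gamma'}$ is a polynomial in $u$ with constant term $1$, so it is not a zero divisor. Hence $\beta v=v$.
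\end{proof}

Combining this with Theorem~\ref{thm:affine} gives the following.

\begin{corollary}\label{cor:graphs}
Let $\Gamma$ be a connected Coxeter graph. Its Burau representation is unfaithful in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is a tree with edge labels in $\{3,4\}$, other than $A_1$, $A_2$, $A_3$, $B_2$, $B_3$, $B_4$, $D_4$ and $F_4$;
\item $\Gamma$ is simply-laced, has no triangle, and is not $A_1$, $A_2$, $A_3$ or $D_4$;
\item $\Gamma$ is simply-laced and has four pairwise non-adjacent vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:subgraph}, Theorem~\ref{thm:affine} and~\cite{Bigelow}, it is enough to find a full subgraph that is either $A_4$ or an affine graph other than $\tilde A_1$ and $\tilde A_2$.

(1) A simply-laced tree without $A_4$ is a star, and it contains $\tilde D_4$ unless it is $A_1$, $A_2$, $A_3$ or $D_4$. If there are at least two edges labelled $4$, a closest pair of them and the path between them form some $\tilde C_n$. If there is exactly one such edge and there is a branch vertex, we find some $\tilde B_n$. There remain the paths with one edge labelled $4$, which has $r$ edges on one side and $s\geq r$ on the other. Such a path contains $A_4$ if $s\geq3$, and contains $\tilde F_4$ if $r\geq1$ and $s\geq2$. The other cases are $B_2$, $B_3$, $B_4$ and $F_4$.

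(2) Trees are covered by (1). Otherwise, a shortest cycle is a full subgraph $\tilde A_n$ with $n\geq3$.

(3) Let $i$ be a vertex of maximal degree. If $i$ is adjacent to all other vertices, then it spans a $\tilde D_4$ with the four given ones. If not, there is a vertex $k$ at distance two from $i$, with a common neighbour $j$. Since $\deg j\leq\deg i$, some neighbour $l\neq j$ of $i$ is not adjacent to $j$. Then $l,i,j,k$ span an $A_4$ or an $\tilde A_3$.
\end{proof}

\subsection{Proof strategy}

The searches over $\Z$ in~\cite{Bigelow,BQ} look for two curves, or two spherical objects, whose pairing is zero or a monomial. The corresponding matrices then commute or satisfy a braid relation. We use a third value of the pairing, namely the one that makes the Gram matrix of the two roots singular.

\begin{lemma}\label{lem:criterion}
Let $a$ and $b$ be twists with roots $x$ and $y$, such that:
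\begin{itemize}
\item $\langle x,y\rangle=\pm u^k(1+u^2)$ for some $k\in\Z$; and
\item the specializations of $x$ and $y$ at $u=1$ are not proportional.
\end{itemize}
Then $a$ and $b$ generate a free group of rank two whose image in the Burau representation is solvable. Moreover, the commutator
\[
[\,a\,,\ b\,a\,b^{-2}a\,b\,]
\]
is a non-trivial element of the kernel.
\end{lemma}

The lemma holds for every Coxeter graph, and is proved in Section~\ref{sec:criterion}. Non-triviality is read off from the Coxeter group, so that neither curves nor a categorical action are needed.

Solvability comes from an isotropic vector. Isotropic vectors play a comparable role for the kernel of the Magnus representation of the Torelli group, in the work of Suzuki~\cite{Suzuki} and of Church and Farb~\cite{ChurchFarb}. Our choices of $x$ and $y$ were guided by the horizontal roots of an affine Coxeter element, as in McCammond and Sulway~\cite{McCammondSulway}. No result from these papers is used below.

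\section{The affine case}\label{sec:affine}

We now prove the main result.

\begin{theorem}\label{thm:affine}
Let $\Gamma$ be a connected Coxeter graph of affine type, other than $\tilde A_1$ and $\tilde A_2$. Then the Burau representation of $\B(\Gamma)$ is not faithful.
\end{theorem}

\begin{proof}
The graphs $\tilde A_n$ for $n\geq4$, $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$ have $A_4$ as a full subgraph. For these we use Lemma~\ref{lem:subgraph} and Bigelow's theorem that the representation is unfaithful in type $A_4$~\cite{Bigelow}.

In every other type we give roots $x$ and $y$ to which Lemma~\ref{lem:criterion} applies. Their coordinates are computed with~\eqref{eq:coordinates}. In each case the two vectors have different supports at $u=1$, so only the pairing has to be checked.

\smallskip\noindent
\emph{Types $\tilde B_n$ $(n\geq3)$, $\tilde C_n$ $(n\geq2)$ and $\tilde D_n$ $(n\geq4)$.}
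The graph consists of a simply-laced path on vertices $1,\dots,k$ with $k\geq1$, a set $L$ of leaves attached to $1$, and a disjoint set $L'$ of leaves attached to $k$. Each of $L$ and $L'$ is either one leaf attached with label $4$, or two leaves attached with label $3$. Write $c_\ell$ for the constant $c_{ij}$ of the edge at the leaf $\ell$. Then in all cases
\[
\sum_{\ell\in L}c_\ell^2=\sum_{\ell\in L'}c_\ell^2=2 .
\]
Take
\[
x=\sigma_k\cdots\sigma_2\,\alpha_1=\sum_{i=1}^ku^{i-1}\alpha_i,\qquad
y=\prod_{\ell\in L}\sigma_\ell\prod_{\ell\in L'}\sigma_\ell^{-1}\;x .
\]
The leaves are pairwise non-adjacent, so
\[
y=x-\sum_{\ell\in L}\langle\alpha_\ell,x\rangle\alpha_\ell-u^{-2}\sum_{\ell\in L'}\langle\alpha_\ell,x\rangle\alpha_\ell .
\]
The coordinate of $x$ at the neighbour of a leaf $\ell$ is a power of $u$, so $\langle x,\alpha_\ell\rangle\langle\alpha_\ell,x\rangle=u^2c_\ell^2$. Therefore
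\[
\langle x,y\rangle=(1+u^2)-2u^2-2=-(1+u^2).
\]

\smallskip\noindent
\emph{Type $\tilde G_2$.}
The graph is the path $0,1,2$, with labels $3,6$. Take
\[
x=\sigma_1^{-1}\alpha_2=(0,\ \sqrt3\,u^{-1},\ 1),\qquad
y=\sigma_0^{-1}\sigma_2\sigma_1\alpha_2=(\sqrt3,\ \sqrt3\,u,\ 2u^2).
\]
Then $\langle\alpha_1,y\rangle=-\sqrt3\,u^3$ and $\langle\alpha_2,y\rangle=2u^4-u^2$, so
\[
\langle x,y\rangle=-3u^4+2u^4-u^2=-u^2(1+u^2).
\]

\smallskip\noindent
\emph{Type $\tilde F_4$.}
The graph is the path $0,1,2,3,4$, with labels $3,3,4,3$. Take
\begin{align*}
x&=\sigma_2\sigma_1\sigma_3\alpha_2=(0,\ u,\ 2u^2,\ \sqrt2\,u,\ 0),\\
y&=\sigma_0\sigma_4\sigma_1^{-1}\sigma_3^{-1}\alpha_2=(1,\ u^{-1},\ 1,\ \sqrt2\,u^{-1},\ \sqrt2).
\end{align*}
Then $\langle\alpha_1,y\rangle=u^{-1}-u$, $\langle\alpha_2,y\rangle=u^2-2$ and $\langle\alpha_3,y\rangle=\sqrt2(u^{-1}-u)$, so
\[
\langle x,y\rangle=3u^{-1}(u^{-1}-u)+2u^{-2}(u^2-2)=-u^{-2}(1+u^2).
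\]

\smallskip\noindent
\emph{Type $\tilde A_3$.}
This case was first proved in~\cite{BQ}. Number the vertices $1,2,3,4$ cyclically, and take
\[
x=\sigma_2\alpha_1=\alpha_1+u\alpha_2,\qquad y=\sigma_4\alpha_3=\alpha_3+u\alpha_4 .
\]
Then $\langle x,y\rangle=-u(u^{-1}+u)=-(1+u^2)$.
\end{proof}

\begin{example}
Up to conjugation, the proof gives the kernel element $[a,bab^{-2}ab]$ for the following twists. In the first three rows, $0$ is the central vertex and the others are leaves.
\[
\begin{array}{c|c|c}
\text{type}&a&b\\ \hline
\rule{0pt}{3ex}\tilde C_2&\sigma_0&h\sigma_0h^{-1},\quad h=\sigma_1\sigma_2^{-1}\\
\tilde B_3\ (m_{03}=4)&\sigma_0&h\sigma_0h^{-1},\quad h=\sigma_1\sigma_2\sigma_3^{-1}\\
\tilde D_4&\sigma_0&h\sigma_0h^{-1},\quad h=\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1}\\
\tilde A_3&\sigma_1&h\sigma_3h^{-1},\quad h=\sigma_2^{-1}\sigma_4
\end{array}
\]
In type $\tilde A_3$ this word has $38$ letters. The one written in~\cite{BQ} has $120$.
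\end{example}

\begin{remark}
Type $\tilde A_1$ is a true exception. At $u=\sqrt{-1}$ its generators are simultaneously conjugate to
$\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which generate a free group of rank two~\cite{Sanov}. The other types of rank at most two are faithful as well~\cite{Squier,LehrerXi}. Thus $\tilde C_2$ and $\tilde G_2$ have the smallest rank in which a kernel can occur.
\end{remark}

\section{Proof of the criterion}\label{sec:criterion}

Lemma~\ref{lem:criterion} combines a statement about matrices with a statement about the group. We prove the first one over an arbitrary coefficient ring, for use in Section~\ref{sec:finite}.

\begin{lemma}\label{lem:solvable}
Let $a$ and $b$ be twists whose roots $x$ and $y$ satisfy $\langle x,y\rangle=\pm u^k(1+u^2)$ over $R$. Then the group generated by $a$ and $b$ has solvable image over $R$, and $[a,bab^{-2}ab]$ acts trivially.
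\end{lemma}

\begin{proof}
Rescale $y$ so that $\langle x,y\rangle=1+u^2$. Then $\langle y,x\rangle=1+u^2$ as well. Set $\delta=y-x$, so that $\langle x,\delta\rangle=\langle y,\delta\rangle=0$. By~\eqref{eq:twist},
\begin{equation}\label{eq:ab}
a\delta=b\delta=\delta,\qquad ax=-u^2x,\qquad bx=-u^2x-(1+u^2)\delta .
\end{equation}
Hence $a$ and $b$ preserve the filtration
\[
0\subset\Lambda\delta\subset\Lambda\delta+\Lambda x\subset V_\Gamma,
\]
and both act on its successive quotients by the scalars $1$, $-u^2$ and $1$. The derived subgroup of their image acts trivially on these three quotients, so it is nilpotent. This proves solvability.

Put $s=-u^{-2}$. For $\lambda\in\Lambda$, \eqref{eq:ab} gives
\[
a(x+\lambda\delta)=s^{-1}\bigl(x+s\lambda\,\delta\bigr),\qquad
b(x+\lambda\delta)=s^{-1}\bigl(x+(1+s(\lambda-1))\delta\bigr).
\]
So, apart from the factor $s^{-1}$, the twists $a$ and $b$ act on $\lambda$ as the homotheties of ratio $s$ with centres $0$ and $1$. Let $w=bab^{-2}ab$. Starting from $\lambda=0$, we find
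\[
0\overset{b}{\longmapsto}1-s\overset{a}{\longmapsto}s-s^2\overset{b^{-2}}{\longmapsto}s^{-1}-s^{-2}\overset{a}{\longmapsto}1-s^{-1}\overset{b}{\longmapsto}0 .
\]
The exponent sum of $w$ is $2$, so $wx=s^{-2}x=u^4x$. The twists $waw^{-1}$ and $a$ therefore have a common root, and by~\eqref{eq:twist} they agree on all of $V_\Gamma$.
\end{proof}

For the next lemma, we follow a word through the Coxeter complex and record only the walls that belong to a given dihedral subgroup. This adapts the idea behind the known retractions onto parabolic subgroups; see~\cite{BlufsteinParis,DGM} and the references there.

\begin{lemma}\label{lem:free}
Let $a$ and $b$ be twists such that $\pi(ab)$ has infinite order. Then $a$ and $b$ freely generate a free subgroup of $\B(\Gamma)$.
\end{lemma}

\begin{proof}
The reflections $\pi(a)$ and $\pi(b)$ generate an infinite dihedral group $D\subset W$. The involutions of $D$ form two conjugacy classes of $D$, say $C_a\ni\pi(a)$ and $C_b\ni\pi(b)$. The product of two distinct involutions of $D$ has infinite order.

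Let $F$ be the free group on $X$ and $Y$. Define a function $\varepsilon\colon W\to F$ to be $X$ on $C_a$, $Y$ on $C_b$, and $1$ elsewhere. We claim that the bijections
\[
(f,w)\cdot\sigma_i=\bigl(f\,\varepsilon(ws_iw^{-1}),\ ws_i\bigr)
\]
define a right action of $\B(\Gamma)$ on the set $F\times W$.

Suppose that $m=m_{ij}$ is finite, and put $t_k=w(s_is_j)^{k-1}s_iw^{-1}$ for $1\leq k\leq m$. Applied to $(f,w)$, the two sides of the braid relation give the same second coordinate. Their first coordinates are
\[
f\,\varepsilon(t_1)\cdots\varepsilon(t_m)\qquad\text{and}\qquad f\,\varepsilon(t_m)\cdots\varepsilon(t_1).
\]
The $t_k$ are distinct and lie in a finite subgroup of $W$, so at most one of them belongs to $C_a\cup C_b$. The two products are thus equal, which proves the claim.

The function $\varepsilon$ is invariant under conjugation by $D$. Hence the action commutes with left multiplication by $F\times D$. It follows that the formula
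\[
(1,1)\cdot\beta=(\kappa(\beta),\pi(\beta))
\]
defines a group homomorphism $\kappa\colon\pi^{-1}(D)\to F$.

Write $a=g\sigma_ig^{-1}$ and $(1,1)\cdot g=(f,\pi(g))$. Then
\[
(1,1)\cdot g\sigma_i=\bigl(fX,\pi(a)\pi(g)\bigr)=\bigl(fXf^{-1},\pi(a)\bigr)\cdot g,
\]
so $\kappa(a)=fXf^{-1}$. In the same way, $\kappa(b)$ is a conjugate of $Y$. These two elements generate a subgroup of $F$ that surjects onto $\Z^2$. This subgroup is therefore free of rank two, and they form a basis of it. Hence $a$ and $b$ satisfy no non-trivial relation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
In the geometric representation, $\pi(a)$ and $\pi(b)$ are the reflections in the specializations $x_1$ and $y_1$ of $x$ and $y$ at $u=1$. These vectors are not proportional, and their pairing is $\pm2$. After a change of sign it is $2$. The non-zero vector $\delta_1=y_1-x_1$ is then fixed by both reflections, and $\pi(ab)x_1=x_1-2\delta_1$. So $\pi(ab)$ has infinite order.

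By Lemma~\ref{lem:free}, the twists $a$ and $b$ freely generate a free group. The word $[a,bab^{-2}ab]$ is reduced and non-empty, so it is non-trivial in $\B(\Gamma)$. The remaining assertions are Lemma~\ref{lem:solvable}.
\end{proof}

\begin{remark}\label{rem:limits}
The criterion needs a non-zero vector $\delta$ with $\langle\delta,\delta\rangle=0$. Dividing by a power of $1+u$, we may assume that such a vector does not vanish at $u=-1$. So none exists if the specialization of~\eqref{eq:pairing} at $u=-1$ is positive definite.

This is the case in all spherical types, as one sees by changing the signs of the basis vectors on one side of a bipartition. It is also the case for all complete graphs, including $\tilde A_2$, where the specialized form is $\sum v_i^2+(\sum v_i)^2$. Finally, it holds for the triangle with a pendant edge and for the square with one diagonal, whose leading minors are $2,3,4,5$ and $2,3,4,4$ if one starts with a triangle. Thus $\tilde D_4$ is the only one of the unresolved graphs tested in~\cite{BQ} to which Lemma~\ref{lem:criterion} applies.
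\end{remark}

\section{Results over $\Z/n\Z$}\label{sec:finite}

The obstruction of Remark~\ref{rem:limits} disappears in characteristic $2$, where the method gives a complete answer. The next theorem applies in particular to $R=\Z/2^k\Z$. The case of $A_3$ over $\Z/2\Z$ is due to Cooper and Long~\cite{CooperLong}.

\begin{theorem}\label{thm:two}
Let $\Gamma$ be simply-laced, and let $R$ be a non-zero commutative ring in which $2$ is nilpotent. The Burau representation of $\B(\Gamma)$ is faithful over $R$ if and only if every connected component of $\Gamma$ is $A_1$ or $A_2$.
\end{theorem}

\begin{proof}
Over $\Z/2\Z$, the representation is clearly faithful in type $A_1$. It is also faithful in type $A_2$: see~\cite[Theorem 5.18]{Lee} for the unreduced representation, which over the field of rational functions is the sum of the reduced one and a trivial one. The ring $R/2R$ is non-zero, so it contains $\Z/2\Z$, and both types are faithful over $R$. Since $\B(\Gamma)$ and $V_\Gamma$ split according to the components of $\Gamma$, the condition is sufficient.

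Conversely, a connected graph with at least three vertices has $A_3$ or $\tilde A_2$ as a full subgraph. By Lemma~\ref{lem:subgraph} we only need to treat these two graphs. In each of them we give twists $a$ and $b$ that generate a free group of rank two, with roots such that
\[
\langle x,y\rangle\equiv1+u^2\pmod 2 .
\]
This is enough. Indeed, Lemma~\ref{lem:solvable} shows that the image of this free group over $R/2R$ is solvable. The matrices over $R[u,u^{-1}]$ that are congruent to the identity modulo $2$ form a nilpotent group. So the image over $R$ is solvable too, and the representation is not faithful.

In type $\tilde A_2$, take $a=\sigma_1$ and $b=h\sigma_1h^{-1}$, with $h=\sigma_2\sigma_3\sigma_2$. Over $\Z$ we have
\[
x=\alpha_1,\qquad y=h\alpha_1=\alpha_1+(u+u^2)(\alpha_2+\alpha_3),\qquad\langle x,y\rangle=1+u^2-2u^2(1+u).
\]
At $u=1$ these roots are not proportional and have pairing $-2$. As in the proof of Lemma~\ref{lem:criterion}, $\pi(ab)$ has infinite order, and Lemma~\ref{lem:free} applies.

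In type $A_3$, take $a=\sigma_2$ and $b=h\sigma_2h^{-1}$, with $h=\sigma_1\sigma_3$. Then
\[
x=\alpha_2,\qquad y=h\alpha_2=\alpha_2+u(\alpha_1+\alpha_3),\qquad\langle x,y\rangle=1+u^2-2u^2 .
\]
Consider the homomorphism $\B(A_3)\to\mathrm{SL}_2(\Z)$ that sends $\sigma_1$ and $\sigma_3$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\sigma_2$ to $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. In the basis $(0,1),(2,1)$ of $\Q^2$, the images of $a$ and $b$ are $\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These generate a free group of rank two~\cite{Sanov}.
\end{proof}

We finish with type $D_4$. The following argument is in the spirit of Long's work on normal subgroups of mapping class groups~\cite{Long}.

\begin{lemma}\label{lem:product}
Let $m,n\geq2$ be integers, not necessarily coprime. If the Burau representation of type $D_4$ is unfaithful over $\Z/m\Z$ and over $\Z/n\Z$, then it is unfaithful over $\Z/mn\Z$.
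\end{lemma}

\begin{proof}
Write $K_n$ for the kernel over $\Z/n\Z$. Two matrices $1+mM$ and $1+nN$ over $\Z[u,u^{-1}]$ commute modulo $mn$, so $[K_m,K_n]\subset K_{mn}$. We have to show that $K_m$ and $K_n$ do not commute.

The group $\B(D_4)$ is torsion-free, and its centre $Z$ is generated by an element of positive exponent sum~\cite{Deligne}. Each $\sigma_i$ has determinant $-u^2$, so all elements of $K_m$ and $K_n$ have exponent sum zero. Hence $K_m$ and $K_n$ embed as infinite normal subgroups of $\B(D_4)/Z$.

By Calvez and Wiest~\cite{CalvezWiest}, this quotient has a non-elementary acylindrical action on a hyperbolic space. For such an action, every infinite normal subgroup contains a loxodromic element and is not virtually cyclic, while the centralizer of a loxodromic element is virtually cyclic~\cite[Theorem 1.1 and Sections 6 and 7]{Osin}. So $K_n$ does not centralize $K_m$.
\end{proof}

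\begin{theorem}\label{thm:d4}
The Burau representation of type $D_4$ is unfaithful over $\Z/n\Z$ for every integer $n\geq2$ whose prime factors are at most $13$.
\end{theorem}

\begin{proof}
Bapat and Queffelec prove unfaithfulness over $\Z/n\Z$ for $2\leq n\leq16$~\cite[Section 6]{BQ}. This covers all primes up to $13$. Now apply Lemma~\ref{lem:product}, by induction on the number of prime factors of $n$ counted with multiplicity.
\end{proof}

This last theorem is the only result of the paper that depends on the computations of~\cite{BQ}.

\end{document}
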